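# SHARP CONDITIONS FOR WEIGHTED *U*-STATISTICS OF STATIONARY PROCESSES

Claude

*Autonomous unpublished manuscript*

We characterize the weights for which $\sum_{1\le i,j\le n}w_{i-j}K(X_i,X_j)$ is asymptotically normal when $X_i$ is a stationary function of i.i.d. variables. One necessary and sufficient condition applies when the statistic is normalized through the absolute weights. A second, spectral one applies when cancellation among the weights is taken into account. The required rates of dependence are optimal. We also settle a conjecture of Hsing and Wu on general weights for long-memory linear processes.

**1. Introduction.** Let $\varepsilon_t$, $t\in\mathbb Z$, be i.i.d. and let $X_i=F((\varepsilon_{i+t})_{t\in\mathbb Z})$. This covers linear processes and the usual nonlinear time series models. We study

$$\sum_{1\le i,j\le n}w_{i-j}K(X_i,X_j),\tag{1}$$

where the kernel $K$ is symmetric and $w_k=w_{-k}$. Partial sums, sample covariances, periodograms and ordinary $U$-statistics are examples.

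For independent data, see de Jong (1987), O'Neil and Redner (1993) and Major (1994). For dependent data, Hsing and Wu (2004), cited below as HW, proved central limit theorems in two regimes. In the first the weights are summable. In the second the row sums of $(w_{i-j})$ are comparable to $\sum_{k\le n}|w_k|$, and a further condition makes the degenerate part negligible. For long-memory linear processes they treated $w_k\equiv1$ and a subclass of the summable weights, and conjectured that these restrictions can be removed.

Zhou (2014) extended de Jong's eigenvalue criterion to time series and obtained chi-square mixtures as limits. He allows nonstationary data and weights depending on $n$, which we do not. He requires smooth weights, a Fourier representation of the kernel, high moments and geometrically decaying dependence. Unweighted statistics are treated by Giraudo (2019) and Tsyawo (2026) for functions of i.i.d. variables, and by Giraudo (2026) under $\beta$-mixing, a hypothesis of a different kind.

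Section 2 gives the exact conditions on the weights. Section 3 applies them to nonlinear time series. For unweighted statistics, an $L^2$ approximation rate $\ell^{-\kappa}$ with $\kappa>1/2$ suffices, where HW need $\kappa>1$. With $\kappa>1$, arbitrary signed weights can be treated. Both thresholds are sharp. Section 4 proves the conjecture for a class of weights containing all bounded sequences. It also shows that this class is exact among nonnegative weights, and that the conjecture is false with no restriction at all. Throughout, a condition is called necessary if without it the conclusion fails for some kernel and process in the class considered.

From HW we take the use of martingale projections, finite-range approximation and the Hoeffding decomposition of the approximants. Our norm $\|\cdot\|_*$ is a variant of a seminorm of Gordin and Peligrad (2011). The cumulant method for dependency graphs is due to Janson (1988), and its spanning tree form to Féray, Méliot and Nikeghbali (2016). The long-memory expansion originates with Ho and Hsing (1997).

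The longer proofs are collected in Section 5.

**2. Notation and main results.** Write $\|\cdot\|$ for the $L^2$ norm, $\mathcal F_t=\sigma(\varepsilon_s,s\le t)$ and $\mathcal P_t=E(\cdot|\mathcal F_t)-E(\cdot|\mathcal F_{t-1})$. Let $T$ be the unitary operator that replaces each $\varepsilon_t$ by $\varepsilon_{t+1}$. An *array* is a sequence $\xi=(\xi_k)_{k\ge0}$ of centered, square integrable functions of the $\varepsilon_t$. Put $Y_{i,j}=Y_{j,i}=T^i\xi_{i-j}$ for $i\ge j$, and

$$U_n=U_n(\xi)=\sum_{1\le i,j\le n}w_{i-j}Y_{i,j}.$$

The centered version of (1) corresponds to $\xi_k=K(X_0,X_{-k})-EK(X_0,X_{-k})$.

We say that $U_n$ is $\mathrm{AN}(c_n)$ if $\sigma_n=\|U_n\|/c_n$ is bounded and

$$E\exp(\mathrm ixU_n/c_n)-\exp(-\sigma_n^2x^2/2)\to0\qquad\text{for all }x.$$

In that case $U_n/\|U_n\|\xrightarrow{d}\mathrm N(0,1)$ whenever $\liminf\sigma_n>0$. The property holds if $\sigma_n$ is bounded and the cumulants $\kappa_r(U_n/c_n)$, $r\ge3$, tend to zero. It also holds if for every $\epsilon>0$ some $\mathrm{AN}(c_n)$ sequence $U_n'$ satisfies $\limsup\|U_n-U_n'\|/c_n\le\epsilon$.

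Let $\tilde{\mathbf Z}_i=(\varepsilon_t)_{|t-i|<\ell}$ and $I_{\ell,k}=\{t:|t|<\ell\text{ or }|t+k|<\ell\}$. An array $\eta$ is *$\ell$-local* if each $\eta_k$ is a function of $(\tilde{\mathbf Z}_0,\tilde{\mathbf Z}_{-k})$. Let $\mathcal H_\ell$ consist of the $\ell$-local arrays with

$$\eta_k=h(\tilde{\mathbf Z}_0)+h(\tilde{\mathbf Z}_{-k})+g(\tilde{\mathbf Z}_0,\tilde{\mathbf Z}_{-k}),\qquad k\ge2\ell,$$

where $h$ is centered and $g$ has mean zero in each argument separately. Let $\mathcal K_\ell$ be the subclass with $g$ symmetric. By Hoeffding's decomposition, $\mathcal K_\ell$ contains the centered array of $K(\tilde X_i,\tilde X_j)$ for any $\tilde X_i=F_\ell(\tilde{\mathbf Z}_i)$ that makes it square integrable. Define the nonincreasing sequence

$$\delta_\ell=\inf_{\eta\in\mathcal K_\ell}\sup_k\|\xi_k-\eta_k\|.$$

For centered $\zeta$ let $\|\zeta\|_*=\sup_{m\ge1}m^{-1/2}\|\sum_{i=0}^{m-1}T^i\zeta\|$. This norm is lower semicontinuous on $L^2$, and

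$$\|\zeta\|_*^2\le\sum_{d\in\mathbb Z}|E(\zeta\,T^d\zeta)|,\qquad\|\mathcal P_t\zeta\|_*=\|\mathcal P_t\zeta\|,\qquad\|\eta_k\|_*^2\le12\ell\|\eta_k\|^2\tag{2}$$

for $\ell$-local $\eta$. The last bound follows from the first, since $I_{\ell,k}-I_{\ell,k}$ has at most $12\ell$ elements.

Assume $w\not\equiv0$, and set

$$W_n(i)=\sum_{j=1}^nw_{i-j},\qquad W_n^2=\frac1n\sum_{i=1}^nW_n(i)^2,\qquad\varphi_n^2=\sum_{1\le i,j\le n}w_{i-j}^2.$$

2.1. *Absolute weights.* Let

$$V_n=\sum_{k=0}^{n-1}|w_k|,\qquad\bar W_n(i)=\sum_{j=1}^n|w_{i-j}|,\qquad s_n^2=\sum_{i=1}^n\bar W_n(i)^2.$$

For nonnegative weights, $s_n=\sqrt nW_n$ is the normalization of HW. Since $\bar W_n(i)=V_i+V_{n+1-i}-|w_0|$,

$$\sum_{m=1}^nV_m^2\le s_n^2\le4\sum_{m=1}^nV_m^2,\qquad V_n=\bar W_n(1)\le\max_i\bar W_n(i)\le2V_n.\tag{3}$$

THEOREM 1. *For all weights and all arrays,*

$$\|U_n\|^2\le64\pi^2\sum_{m=1}^n\Big(\sum_{k<m}|w_k|\,\|\xi_k\|_*\Big)^2.$$

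Let $d_k(\ell)$ be the infimum of $\|\xi_k-\zeta\|_*$ over centered functions $\zeta$ of $(\tilde{\mathbf Z}_0,\tilde{\mathbf Z}_{-k})$ with $|\zeta|\le\ell$. Call $\xi$ *uniformly approximable* if $\sup_kd_k(\ell)\to0$ as $\ell\to\infty$. Call it *regular* if it is a limit, in the norm $\sup_k\|\cdot\|_*$, of arrays in $\bigcup_\ell\mathcal H_\ell$.

THEOREM 2. (i) *Suppose that*

$$V_n=o(s_n)\tag{4}$$

*and*

$$\lim_{\ell\to\infty}\limsup_{n\to\infty}\frac1{s_n^2}\sum_{m=1}^n\Big(\sum_{k<m}|w_k|\,d_k(\ell)\Big)^2=0.\tag{5}$$

*Then $U_n$ is $\mathrm{AN}(s_n)$. If $\xi$ is uniformly approximable, (5) holds for all weights.*

(ii) *If (4) fails, there is a uniformly approximable array for which $U_n$ is not $\mathrm{AN}(s_n)$.*

By (3), condition (4) holds if $w_n=o(V_n)$, and hence for all bounded weights. It also holds for the lacunary weights that HW exclude in their Remark 2.

COROLLARY 3. (i) *If $\sum_k|w_k|\,\|\xi_k\|_*<\infty$ and $d_k(\ell)\to0$ for each $k$, then $U_n/\sqrt n\xrightarrow{d}\mathrm N(0,\sigma^2)$ for some $\sigma^2<\infty$.*

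(ii) *If $\xi$ is regular and*

$$V_n+\varphi_n=o(s_n),\qquad s_n=O(\sqrt nW_n),\tag{6}$$

*then $U_n/(\sqrt nW_n)\xrightarrow{d}\mathrm N(0,\sigma^2)$, where $\sigma^2<\infty$ does not depend on the weights.*

To verify the hypotheses, put $\xi_k^{[M]}=\sum_{t\in I_{M,k}}\mathcal P_t\xi_k$ and consider the condition

$$\lim_{M\to\infty}\sup_k\|\xi_k-\xi_k^{[M]}\|_*=0.\tag{7}$$

PROPOSITION 4. (i) *Regular arrays are uniformly approximable.*

(ii) *If $\sum_\ell\ell^{-1/2}\delta_\ell<\infty$, then $\xi$ is regular.*

(iii) *Assume (7). Then $d_k(\ell)\to0$ for each $k$, and $\sup_k\|\xi_k\|<\infty$ implies $\sup_k\|\xi_k\|_*<\infty$. If $\xi$ is a limit, in the norm $\sup_k\|\cdot\|$, of bounded local arrays, then it is uniformly approximable. If $\delta_\ell\to0$, then it is regular.*

Here "bounded" means bounded uniformly in $k$.

PROOF. (i) An array in $\mathcal H_\ell$ is built from finitely many $L^2$ functions. Truncate and center these, and use (2).

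(ii) Choose $\eta^{(j)}\in\mathcal K_{2^j}$ with

$$\sup_k\|\xi_k-\eta_k^{(j)}\|\le\delta_{2^j}+4^{-j}.\tag{8}$$

Telescoping and (2) give $\|\xi_k-\eta_k^{(J)}\|_*\le C\sum_{j\ge J}2^{j/2}(\delta_{2^j}+4^{-j})$. This tends to zero because $\delta_\ell$ is monotone.

(iii) For every array $\eta$, (2) gives

$$\|\xi_k-\eta_k^{[M]}\|_*\le\|\xi_k-\xi_k^{[M]}\|_*+4M\|\xi_k-\eta_k\|.$$

If $\eta$ is bounded and $\ell$-local, so is $\eta^{[M]}$. For fixed $k$, bounded local variables are dense among centered $L^2$ variables. These facts give all the assertions but the last.

Now let $\eta\in\mathcal K_\ell$, $\Pi=\sum_{|t|<M}\mathcal P_t$ and $k\ge2(\ell+M)$. Then

$$\eta_k^{[M]}=\Pi h(\tilde{\mathbf Z}_0)+T^{-k}\Pi h(\tilde{\mathbf Z}_0)+\Pi g(\tilde{\mathbf Z}_0,\tilde{\mathbf Z}_{-k}).$$

In the last term $\Pi$ acts only on the first argument, so the result has mean zero in each argument and its form does not depend on $k$. Hence $\eta^{[M]}\in\mathcal H_{\ell+M}$. □

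REMARK 1. Theorem 1 of HW assumes $\sum_k|w_k|\Theta_k<\infty$, where $\Theta_k=\sum_t\|\mathcal P_t\xi_k\|$. If $\Theta_k<\infty$, then $\|\xi_k\|_*\le\Theta_k$, and the preceding proof gives $d_k(\ell)\to0$. So Corollary 3(i) contains that theorem.

The hypotheses of their Theorem 3 imply (6), $\delta_\ell\to0$ and

$$\lim_{\epsilon\to0}\sup_k\sum_t\min(\|\mathcal P_t\xi_k\|,\epsilon)=0.$$

Since $\|\mathcal P_t\xi_k\|\le\delta_M$ for $t\notin I_{M,k}$, (7) follows, and Corollary 3(ii) applies. We have read their theorem with approximants in $\mathcal K_\ell$, as in their Sections 3 and 4. Some such uniformity in the lag is needed. If $w\equiv1$ and $\xi_k=c_k(\varepsilon_0+\varepsilon_{-k})$, with $c_k$ alternately $0$ and $1$ on very long stretches, then $\|U_n\|^2/n^3$ has no limit.

2.2. *Signed weights.* When the weights oscillate, $s_n$ can be far larger than $\|U_n\|$. Let $\lambda_n$ be the operator norm of $\mathbf W=(w_{i-j})_{i,j\le n}$, and put

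$$b_n^2=nW_n^2+\varphi_n^2,\qquad\tau_n^2=\sum_{k<n}w_k^2.$$

Note that $\tau_n\le\lambda_n\le\varphi_n$.

THEOREM 5. *Assume $\sum_\ell\delta_\ell<\infty$.*

(i) *For all weights, $\|U_n\|\le Cb_n$, where $C$ depends only on $\xi$.*

(ii) *If $\lambda_n=o(b_n)$, then $U_n$ is $\mathrm{AN}(b_n)$.*

(iii) *If $\tau_n=o(b_n)$, in particular if the weights are bounded, then every subsequential limit law of $U_n/b_n$ is the law of*

$$\alpha_0N_0+\sum_{j\ge1}[\alpha_jN_j+\beta_j(N_j^2-1)],\tag{9}$$

*with $N_j$ i.i.d. standard normal and square summable coefficients.*

(iv) *If the $X_i$ are i.i.d. standard normal and $K(x,y)=(1+x)(1+y)$, then $\|U_n\|\asymp b_n$, and $U_n$ is $\mathrm{AN}(b_n)$ only if $\lambda_n=o(b_n)$.*

REMARK 2. Suppose the kernel is degenerate, in the sense that $\delta_\ell$ remains summable when the infimum is restricted to arrays with $h=0$. The same proof then gives (i)–(iii) with $\varphi_n$ in place of $b_n$. The condition in (ii) becomes de Jong's $\lambda_n=o(\varphi_n)$.

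**3. Nonlinear time series.** The dependence hypothesis of Theorem 6 of HW implies $\sum\delta_\ell<\infty$. Under it, Theorem 5 treats arbitrary weights. Under the weaker condition $\sum\ell^{-1/2}\delta_\ell<\infty$, which is of the type introduced by Maxwell and Woodroofe (2000), Proposition 4 and Corollary 3 give both conclusions of their Theorem 6. Causality is not needed.

EXAMPLE 1. For the correlation integral $K(x,y)=\mathbf 1_{|x-y|<b}$, HW show that $\delta_\ell=O(\ell^{-\kappa})$ if $X_i$ is geometric moment-contracting and

$$\sup_{j\ne0,\,x}P(x<X_0-X_j\le x+\tau)\le C\log^{-2\kappa}(1/\tau),\qquad0<\tau<1/2.$$

Their central limit theorem requires $\kappa>1$. By the above, $\kappa>1/2$ suffices.

EXAMPLE 2. Let $w_k=(1+|k|)^{-\gamma}\cos k\theta$, with $\gamma\ge0$ and $0<\theta\le\pi$. Abel summation shows that $W_n(i)$ is bounded, so $b_n^2\asymp n\sum_{k\le n}k^{-2\gamma}$. The bound $\lambda_n\le2V_n$ and the test vector $(e^{\mathrm ij\theta})_j$ give $\lambda_n\asymp\sum_{k\le n}k^{-\gamma}$. Thus $\lambda_n=o(b_n)$ exactly when $\gamma\ge1/2$. Theorem 6 of HW covers only $\gamma>1$.

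For $w\equiv1$, Giraudo (2019) assumes $\sum\ell^{1/2}\theta_{\ell,2}<\infty$, $\sum\ell^2\theta_{\ell,1}<\infty$ and a covariance condition. Here $\theta_{\ell,p}$ is the $L^p$ distance between consecutive approximating arrays. Since $\delta_\ell\le\sum_{m\ge\ell}\theta_{m,2}$, his first condition alone gives asymptotic normality. Tsyawo (2026), who also allows nonstationarity and higher orders, requires a rate $\ell^{-\kappa}$ with $\kappa>1$.

Neither of our two summability conditions can be weakened.

PROPOSITION 6. *Let $\chi_\ell\downarrow0$.*

(i) *If $\sum\ell^{-1/2}\chi_\ell=\infty$, there are a causal process and a kernel with $\delta_\ell\le2\chi_\ell$ such that $U_n/s_n$ is not tight for $w\equiv1$.*

(ii) *If $\sum\chi_\ell=\infty$, there are a causal process, a kernel with $\delta_\ell\le2\chi_\ell$, and weights with $\lambda_n=o(b_n)$, such that $U_n/b_n$ is not tight.*

**4. Long-memory linear processes.** Let $X_i=\sum_{u\ge0}a_u\varepsilon_{i-u}$, with $E\varepsilon_0=0$, $E\varepsilon_0^2=1$ and $0<A_m:=\sum_{u\ge m}a_u^2<\infty$. Put $a_u=0$ for $u<0$. Fix an integer $\rho\ge1$ with

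$$\sum_{m\ge0}A_m^{\rho+1}<\infty.\tag{10}$$

HW take $a_u=u^{-\beta}L(u)$ with $1/2<\beta<1$ and $L$ slowly varying. Then (10) is the condition of Breuer and Major (1983), and it follows from condition (27) of HW. In the boundary case $(\rho+1)(2\beta-1)=1$ it reads $\sum|L(u)|^{2\rho+2}/u<\infty$, whereas HW need $\sum|L(u)|^{\rho+1}/u<\infty$.

For a lag $k$ write $a_t^{(1)}=a_{-t}$ and $a_t^{(2)}=a_{-k-t}$. Let $\mathbf l=l_1\cdots l_r$ range over words in $\{1,2\}$ of length $|\mathbf l|=r\le\rho$. We assume that there are $\mathcal F_0$-measurable variables $F^{\mathbf l}=F_k^{\mathbf l}$, with $F^\emptyset=K(X_0,X_{-k})$, that satisfy (S1)–(S3) below uniformly in $k$.

(S1) $\|F^{\mathbf l}\|\le C$.

(S2) There is a summable sequence $q_u\ge0$, vanishing for $u<0$, such that for $|\mathbf l|<\rho$ the variable

$$e_t^{\mathbf l}=\mathcal P_tF^{\mathbf l}-\varepsilon_t\sum_{\nu=1}^2a_t^{(\nu)}E(F^{\mathbf l\nu}|\mathcal F_{t-1})$$

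satisfies $\|e_t^{\mathbf l}\|\le q_{-t}+q_{-k-t}$. This is required for $t\le0$ if $\mathbf l$ contains no 2, and for $t\le-k$ otherwise.

(S3) For $|\mathbf l|=\rho$ and $m\ge0$,

$$\sum_{-k<t\le-m}\|\mathcal P_tF^{\mathbf l}\|^2+\sum_{t\le-k-m}\|\mathcal P_tF^{\mathbf l}\|^2\le CA_m.$$

Part of the result also uses the following.

(S4) The centered array of $K(X_i,X_j)$ has $\delta_\ell\to0$.

With $c_{\mathbf l}(k)=EF_k^{\mathbf l}$, the short-memory component of (1) is $U_n(\xi)$ for

$$\xi_k=K(X_0,X_{-k})-\sum_{|\mathbf l|\le\rho}c_{\mathbf l}(k)J^{\mathbf l},\qquad J^{\mathbf l}=\sum_{t_1>\cdots>t_r}\prod_{s=1}^ra_{t_s}^{(l_s)}\varepsilon_{t_s},\quad J^\emptyset=1.\tag{11}$$

REMARK 3. These conditions extract what we need from the hypotheses of Theorem 11 of HW. Let $\mathbf X=(X_0,X_{-k})$, $\mathbf X_t=E(\mathbf X|\mathcal F_t)$ and $K_t(\mathbf x)=EK(\mathbf x+\mathbf X-\mathbf X_t)$. Their (K1) and (K4) provide an $n_0$ such that the partial derivative $D_{\mathbf l}K_t$ exists for $t\le t_{\mathbf l}$, with differentiation and expectation interchangeable. Here $t_{\mathbf l}=-n_0$ if $k>n_0$ and $\mathbf l$ contains no 2, and $t_{\mathbf l}=-k-n_0$ otherwise.

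For $\mathbf l\ne\emptyset$ take $F^{\mathbf l}=D_{\mathbf l}K_{t_{\mathbf l}}(\mathbf X_{t_{\mathbf l}})$. Then (11) is their remainder, and (S1) is a bound that they use tacitly. Their (30) and (34) give (S2), with $q_u=C$ for $0\le u\le2n_0$ and $q_u=Ca_u^2$ thereafter. Their (31) and (35) give (S3), since a conditional mean minimizes $L^2$ distance. Their (K6) gives (S4).

More directly, Taylor's formula gives (S1)–(S4) with $F^{\mathbf l}=D_{\mathbf l}K(\mathbf X)$ in two cases: if $E\varepsilon_0^4<\infty$ and $K$ has bounded derivatives of orders $1,\ldots,\rho+1$, or if $\varepsilon_0$ is normal and $K$ is a polynomial.

THEOREM 7. *Assume (10) and (S1)–(S3), and let $\xi$ be given by (11).*

(i) *For all weights, $\|U_n\|\le Cs_n$. If $\sum|w_k|<\infty$, then $U_n/\sqrt n\xrightarrow{d}\mathrm N(0,\sigma^2)$ for some $\sigma^2<\infty$.*

(ii) *If (S4) holds, then $U_n$ is $\mathrm{AN}(s_n)$ for all weights satisfying (4).*

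(iii) *Suppose in addition that $c_{1^p2^{p'}}(k)\to c_{p,p'}=c_{p',p}$ as $k\to\infty$ whenever $p+p'\le\rho$. Then $U_n/(\sqrt nW_n)\xrightarrow{d}\mathrm N(0,\sigma^2)$ for some $\sigma^2<\infty$, for all weights satisfying (6).*

Part (i) removes the condition $\sum|w_k|k^{1-\beta}|L(k)|<\infty$ from Theorem 10 of HW, under the smoothness assumptions of their Theorem 11. Part (ii) removes the condition $w\equiv1$ from Theorem 11. The extra hypothesis in (iii), which resembles their (38), serves only to make the variance converge.

PROPOSITION 8. *Let $\varepsilon_0$ be normal, let $a_u=u^{-\beta}L(u)\ge0$ with $1/2<\beta<1$, and normalize so that $A_0=1$. There are polynomial kernels with the following properties.*

(i) *If (10) fails, then $\|U_n\|/s_n\to\infty$ for $w\equiv1$.*

(ii) *If the weights are nonnegative and (4) fails, then $U_n$ is not $\mathrm{AN}(s_n)$.*

(iii) *If $\rho=1$, $\beta>3/4$ and $w_k=(-1)^k$, then $U_n/\|U_n\|$ has the law of $(N_0^2-1)/\sqrt2$ for every $n$.*

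PROOF. Take $K(x,y)=H(x)+H(y)$, where $H$ is the Hermite polynomial of degree $\rho+1$. All $c_{\mathbf l}(k)$ vanish, so $U_n=2\sum_iW_n(i)H(X_i)$. Since $E[H(X_0)H(X_m)]\asymp A_m^{\rho+1}$, (i) follows.

By the diagram formula, all joint cumulants of the $H(X_i)$ are nonnegative, and $\kappa_4(H(X_1))>0$. For nonnegative weights this gives $\kappa_4(U_n)\ge cV_n^4$. Moments of Gaussian polynomials of fixed degree are equivalent, so $\mathrm{AN}(s_n)$ would force $\kappa_4(U_n/s_n)\to0$. This proves (ii).

For (iii) take $K(x,y)=xy$. Then $U_n$ is the centered square of the normal variable $\sum_i(-1)^iX_i$. □

So the conjecture cannot hold without any restriction. For long-memory data and weights that cancel, we do not characterize normality at scales smaller than $s_n$.

**5. Proofs.** The auxiliary Lemmas 9–11 are stated and proved at the end of the section.

PROOF OF THEOREM 1. Put $v_k=|w_k|\,\|\xi_k\|_*$ and assume that $v_k<\infty$ for $k<n$. Let $\Delta(\cdot)$ be the projection-valued spectral measure of $T$ on $(-\pi,\pi]$, and let $D_m(x)=\sum_{j<m}e^{\mathrm ijx}$. Since $|D_m(x)|\ge2m/\pi$ for $|x|\le\pi/m$,

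$$\|\Delta(|x|\le\pi/m)\zeta\|\le\tfrac\pi2m^{-1/2}\|\zeta\|_*.$$

In particular $\Delta(\{0\})U_n=0$. On $\Lambda_j=\{2^{-j-1}\pi<|x|\le2^{-j}\pi\}$, $j\ge0$, we have $|D_m|\le2\min(m,2^j)$. Now

$$U_n=\sum_{k<n}(2-\mathbf 1_{k=0})\,w_k\sum_{i=k+1}^nT^i\xi_k,$$

and therefore

$$\|\Delta(\Lambda_j)U_n\|\le2\pi\,2^{-j/2}\sum_{k<n}v_k\min(n-k,2^j)=2\pi\,2^{-j/2}\sum_{u=1}^{2^j}g_u,$$

where $g_u=\sum_{0\le k\le n-u}v_k$. The projections $\Delta(\Lambda_j)$ are orthogonal. Comparing $2^j$ with $N\in[2^j,2^{j+1})$ and applying Hardy's inequality,

$$\|U_n\|^2\le16\pi^2\sum_{N\ge1}\Big(\frac1N\sum_{u\le N}g_u\Big)^2\le64\pi^2\sum_{u=1}^ng_u^2.\qquad□$$

PROOF OF THEOREM 2. (i) The last assertion follows from (3). Choose an $\ell$-local array $\eta$ with $|\eta_k|\le\ell$ and $\|\xi_k-\eta_k\|_*\le d_k(\ell)+1/\ell$. By Theorem 1, (3) and (5), it suffices to show that $U_n(\eta)$ is $\mathrm{AN}(s_n)$ for fixed $\ell$.

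Index its terms by pairs $e=(i,j)$, and put $w_e=w_{i-j}$. Write $e\sim e'$ if some coordinate of $e$ is within $2\ell$ of some coordinate of $e'$. By (3),

$$\sum_{e':\,e'\sim e}|w_{e'}|\le C_\ell V_n,\qquad\sum_{e\sim e'}|w_ew_{e'}|\le4\sum_{|i-i'|\le2\ell}\bar W_n(i)\bar W_n(i')\le C_\ell s_n^2.$$

The joint cumulant of the variables indexed by $e_1,\ldots,e_r$ is at most $C_{r,\ell}$ in modulus. It vanishes unless the graph that $\sim$ induces on $\{1,\ldots,r\}$ is connected. Sum over the possible spanning trees. For each tree, sum out leaves by the first inequality until one edge remains, and then use the second. This gives

$$|\kappa_r(U_n(\eta))|\le C_{r,\ell}\,s_n^2V_n^{r-2},\qquad r\ge2,$$

and (4) completes the proof.

(ii) Let the $\varepsilon_t$ be random signs and $\xi_k=\operatorname{sgn}(w_k)(\varepsilon_0+\varepsilon_{-k})$. Then $U_n=2\sum_i\bar W_n(i)\varepsilon_i$. All moments of $U_n/s_n$ are bounded, while $\kappa_4(U_n)\le-32V_n^4$. Hence $\mathrm{AN}(s_n)$ forces (4). □

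PROOF OF COROLLARY 3. (i) Absorbing $\|\xi_k\|_*$ into $w_k$, we may assume that $\|\xi_k\|_*\le1$ and $0<\sum|w_k|<\infty$. Then $s_n^2/n$ has a positive limit and (4) holds. Since $d_k(\ell)\le1$, dominated convergence gives (5).

It remains to show that $\|U_n\|^2/n$ converges. By Theorem 1, $U_n/\sqrt n$ is approximated in $L^2$, uniformly in $n$, by $U_n(\eta)/\sqrt n$ with $\eta$ local and $\eta_k=0$ for large $k$. Such a $U_n(\eta)$ differs by $O(1)$ from a partial sum of a stationary, finitely dependent sequence. So $\|U_n(\eta)\|^2/n$ converges, and hence so does $\|U_n\|^2/n$.

(ii) By Proposition 4(i) and Theorem 2, again only the variance is in question. By Theorem 1 and (6), we may assume $\xi\in\mathcal H_\ell$. Lemma 9 then gives $\|U_n-2\sum_iW_n(i)h_i\|=O(\varphi_n)=o(\sqrt nW_n)$. Since $W_n(i+1)-W_n(i)=w_i-w_{n-i}$,

$$\sum_{i<n}[W_n(i+1)-W_n(i)]^2\le4\tau_n^2.\tag{12}$$

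Also $\tau_n\le\varphi_n$ and $|W_n(i)|\le2V_n$. Thus (6) gives $\sum_{i\le n-d}W_n(i)W_n(i+d)\sim nW_n^2$ for each fixed $d\ge0$. Therefore $\|U_n\|^2/(nW_n^2)\to4\sum_{d\in\mathbb Z}E(h_0h_d)$. □

PROOF OF THEOREM 5. (i) Take $\eta^{(j)}$ as in (8) and apply Lemma 9 to $\eta^{(j+1)}-\eta^{(j)}\in\mathcal K_{2^{j+1}}$. This gives

$$\|U_n(\xi)-U_n(\eta^{(J)})\|\le Cb_n\sum_{j\ge J}2^j(\delta_{2^j}+4^{-j}).\tag{13}$$

The series converges. Lemma 9 for $\eta^{(0)}$ now proves (i).

We prepare for (ii) and (iii). By (13), $\xi$ may be approximated by some $\eta\in\mathcal K_\ell$. By Lemma 9 we may further approximate, with $\ell$ fixed, so that $h$ and $\eta_0,\ldots,\eta_{2\ell-1}$ are bounded and

$$g(y,z)=\sum_{a=1}^p\mu_a\phi_a(y)\phi_a(z)$$

with bounded centered $\phi_a$. Indeed, $g$ is a symmetric Hilbert–Schmidt kernel, and its eigenfunctions for nonzero eigenvalues are centered.

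Let $\mathbf W'$ be $\mathbf W$ with the entries $|i-j|<2\ell$ set to zero. By (16) below, $U_n(\eta)/b_n$ has the form treated in Lemma 10. Its matrices are $\mu_a\mathbf W'/b_n$. Its vectors are $2W_n(\cdot)/b_n$ and $(2-\mathbf 1_{k=0})w_k\mathbf 1_{i>k}/b_n$ for $k<2\ell$. All have bounded Euclidean norms. By (12) and Cauchy's inequality,

$$\max_iW_n(i)^2\le W_n^2+4\tau_n\sqrt nW_n\le b_n^2/n+4\tau_nb_n.$$

So the vectors tend to zero in the supremum norm whenever $\tau_n=o(b_n)$.

(ii) We have $\tau_n\le\lambda_n$ and $\|\mathbf W'\|_{\rm op}\le\lambda_n+4\ell\tau_n=o(b_n)$. Lemma 10 applies.

(iii) Bounded weights satisfy $\tau_n=o(b_n)$, because $\varphi_n^2\ge\sum_{m\le n}\tau_m^2$.

Fix a subsequence along which $U_n/b_n$ converges in law. Let $\nu_{n,j}$ be the eigenvalues of $\mathbf W'/b_n$ in order of decreasing modulus, and let $v_{n,j}$ be orthonormal eigenvectors. Then $\sum_j\nu_{n,j}^2\le1$. Each row of $\mathbf W'$ has norm at most $\sqrt2\tau_n$, so

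$$|\nu_{n,j}|\,|v_{n,j}|_\infty\le\sqrt2\,\tau_n/b_n\to0.$$

Pass to a subsequence along which $\nu_{n,j}\to\nu_j$ for all $j$. Given $\epsilon>0$, choose $J\ge0$ with $\nu_1,\ldots,\nu_J\ne0$ and $\sum_{j>J}\nu_j^2<\epsilon^2$. Choose $J_n\to\infty$ so slowly that $\sum_{J<j\le J_n}\nu_{n,j}^2\le\epsilon^2$ for large $n$.

Split the spectral decomposition of $\mathbf W'/b_n$ at $J$ and $J_n$. By Lemma 10, the middle part contributes $O(\epsilon)$ in $L^2$ after centering. The last part has operator norm at most $J_n^{-1/2}$. Thus, up to $O(\epsilon)$ in $L^2$,

$$\frac{U_n(\eta)}{b_n}=Q_n+\sum_a\sum_{j\le J}\mu_a\nu_{n,j}(L_{a,j}^2-EL_{a,j}^2),\qquad L_{a,j}=\sum_iv_{n,j}(i)\phi_a(\tilde{\mathbf Z}_i),$$

where $Q_n$ is the centered sum of the linear terms and the last part. By Lemma 10, every linear combination of $Q_n$ and the $L_{a,j}$ is $\mathrm{AN}(1)$. Along a further subsequence they therefore converge jointly to a Gaussian vector. The right side converges to a centered quadratic polynomial in that vector, which after diagonalization is a finite sum of the form (9).

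So the given limit law is a weak limit of finite sums (9) with bounded variances. Any such limit has the form (9) [Arcones (1999)], as we now recall. The cumulants of (9) are

$$\kappa_r=\sum_{j\ge1}\big[2^{r-1}(r-1)!\,\beta_j^r+2^{r-3}r!\,\alpha_j^2\beta_j^{r-2}\big],\qquad r\ge3.\tag{14}$$

Order the $|\beta_j|$ decreasingly, so that $|\beta_j|\le Cj^{-1/2}$. Extract a subsequence along which the variance and all coefficients converge. Then (14) passes to the limit, and by Fatou's lemma $\alpha_0$ can be chosen to match the variance. Laws of the form (9) are determined by their moments.

(iv) Diagonalizing $\mathbf W$ puts $U_n$ in the form (9), with the $\beta_j$ equal to its eigenvalues. We get $\|U_n\|^2=4nW_n^2+2\varphi_n^2$, and (14) gives $\kappa_4(U_n)\ge48\lambda_n^4$. All moments of $U_n/b_n$ are bounded, so $\mathrm{AN}(b_n)$ forces $\lambda_n=o(b_n)$. □

PROOF OF PROPOSITION 6. Let $\varepsilon_0$ be standard normal. For $j\ge0$ and $\omega=\pm1$ put

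$$x_j=\chi_{2^j}-\chi_{2^{j+1}},\qquad f_{j,i}=2^{-j/2}\sum_{0\le u<2^j}\omega^u\varepsilon_{i-u}.$$

Interchanging sums shows that $\sum2^{j/2}x_j=\infty$ in case (i) and $\sum2^jx_j=\infty$ in case (ii). In both constructions, discarding the terms with $2^j>\ell$ gives $\delta_\ell\le2\sum_{2^j>\ell}x_j\le2\chi_\ell$. Also $U_n$ is a Gaussian polynomial of degree at most two, so it suffices to show that the normalized variance is unbounded.

(i) Take $\omega=1$, $X_i=\sum_jx_jf_{j,i}$ and $K(x,y)=x+y$. The coefficients of this linear process are nonnegative with infinite sum. Hence $\|U_n\|^2/n^3\to\infty$.

(ii) Take $\omega=-1$, $X_i=(f_{j,i})_{j\ge0}$ and $K(y,z)=\sum_jx_jy_jz_j$. Let $\Gamma_k=\sum_{2^j\le k}2^jx_j$, and choose $N_m\uparrow\infty$ with $\Gamma_{N_m}\ge2^m$. Define $v_k>0$ and the weights by

$$v_k^2=\sum_m2^{-m}N_m^{-1}\mathbf 1_{k\le4N_m},\qquad w_k=(-1)^kv_{|k|}.$$

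Then $v_k$ is nonincreasing, $\sum v_k^2<\infty$ and $\sum v_{2k}^2\Gamma_k^2=\infty$. Since $|W_n(i)|\le2v_0$, we have $b_n\asymp\sqrt n$, while $\lambda_n\le2V_n=o(\sqrt n)$.

Write $U_n$ as a quadratic form in the $\varepsilon_t$. All contributions to the coefficient of $\varepsilon_{t+k}\varepsilon_t$ have the sign $(-1)^k$. For $k\ge1$ and $1\le t\le n-2k$, the terms with $2^j\le k$ contribute at least $v_{2k}\Gamma_k$ in modulus. Thus $\liminf\|U_n\|^2/n\ge\sum_kv_{2k}^2\Gamma_k^2=\infty$. □

PROOF OF THEOREM 7. The main step is to verify (7). Put $e_t^{\mathbf l}=\mathcal P_tF^{\mathbf l}$ for $|\mathbf l|=\rho$. For $|\mathbf l|=r$ define

$$G^{\mathbf l}=\sum_{0\ge t_1>\cdots>t_r}\Big(\prod_{s=1}^ra_{t_s}^{(l_s)}\varepsilon_{t_s}\Big)E(F^{\mathbf l}|\mathcal F_{t_r-1}),\qquad R^{\mathbf l}=\sum_{0\ge t_1>\cdots>t_r>t}\Big(\prod_{s=1}^ra_{t_s}^{(l_s)}\varepsilon_{t_s}\Big)e_t^{\mathbf l},$$

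with $G^\emptyset=F^\emptyset$ and $R^\emptyset=\sum_{t\le0}e_t^\emptyset$. Substituting $E(F^{\mathbf l}|\mathcal F_{t_r-1})=c_{\mathbf l}(k)+\sum_{t<t_r}\mathcal P_tF^{\mathbf l}$ gives

$$G^{\mathbf l}=c_{\mathbf l}(k)J^{\mathbf l}+R^{\mathbf l}+G^{\mathbf l1}+G^{\mathbf l2},$$

where the last two terms are absent if $r=\rho$. Hence $\xi_k=\sum_{|\mathbf l|\le\rho}R^{\mathbf l}$. If $\mathbf l$ contains a 2, only $t<-k$ occurs in $R^{\mathbf l}$, so (S2) covers every term needed. We set the unused $e_t^{\mathbf l}$ to zero.

Each summand of $R^{\mathbf l}$ is a martingale difference at its largest index. Thus $\xi_k-\xi_k^{[M]}=\sum_{\mathbf l}R_M^{\mathbf l}$, where $R_M^{\mathbf l}$ keeps the summands whose largest index lies outside $I_{M,k}$. By (2),

$$\|R_M^\emptyset\|_*\le2\sum_{u\ge M}q_u.$$

Let $r\ge1$ and $\gamma(d)=\sum_u|a_ua_{u+d}|\le A_0$. A summand of $R_M^{\mathbf l}$ and a summand of $T^dR_M^{\mathbf l}$ are orthogonal unless their index tuples coincide. To see this, integrate out the common leading factors $\varepsilon_{t_s}^2$, and use the martingale property at the first index where the tuples differ. Moreover, $t_1\notin I_{M,k}$ restricts the first coefficient to $a_u$ with $u\ge M$. By (2),

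$$\|R_M^{\mathbf l}\|_*^2\le\sum_{d\in\mathbb Z}\min(\gamma(d),A_M)\,\gamma(d)^{r-1}\sum_t\|e_t^{\mathbf l}\|\,\|e_{t-d}^{\mathbf l}\|.\tag{15}$$

For $r<\rho$, (S2) bounds the right side by $4A_MA_0^{r-1}(\sum_uq_u)^2$.

For $r=\rho$, split $R_M^{\mathbf l}$ according to whether $t>-k$ or $t\le-k$, and apply (15) to each part. The inner sum becomes $\sum_up_up_{u+d}$, with $p_u=\|e_{-u}^{\mathbf l}\|\mathbf 1_{0\le u<k}$ or $p_u=\|e_{-k-u}^{\mathbf l}\|\mathbf 1_{u\ge0}$. In either case $\sum_{u\ge m}p_u^2\le CA_m$ by (S3). By (10) and Lemma 11, this inner sum and $\gamma$ have $\ell^{\rho+1}$ norms bounded uniformly in $k$. Hölder's inequality then gives

$$\|R_M^{\mathbf l}\|_*^2\le C\Big(\sum_d\min(\gamma(d),A_M)^{\rho+1}\Big)^{1/(\rho+1)},$$

which tends to zero by dominated convergence. This proves (7).

(i) By (S1), $\sup_k\|\xi_k\|<\infty$. Apply Proposition 4(iii), Theorem 1 and Corollary 3(i).

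(ii) Replacing $a_u$ by $a_u\mathbf 1_{u<\ell}$ changes $J^{\mathbf l}$ by at most $CA_\ell^{1/2}$ in $L^2$. Replacing $\varepsilon_t$ by a centered truncation $\bar\varepsilon_t$ changes it by at most $C\|\varepsilon_0-\bar\varepsilon_0\|$. Both bounds are uniform in $k$, and the $c_{\mathbf l}(k)$ are bounded. Together with (S4) and the truncation used for Proposition 4(i), this shows that $\xi$ is a limit in $\sup_k\|\cdot\|$ of bounded local arrays. Apply Proposition 4(iii) and Theorem 2.

(iii) With $a_u$ truncated at $\ell$ and $k\ge2\ell$, the sum in (11) becomes

$$\sum_{p+p'\le\rho}c_{1^p2^{p'}}(k)\,E_p(\tilde{\mathbf Z}_0)E_{p'}(\tilde{\mathbf Z}_{-k}),$$

where $E_p(\tilde{\mathbf Z}_0)$ is the $p$th elementary symmetric polynomial in $a_u\varepsilon_{-u}$, $0\le u<\ell$. For large $k$ replace the coefficients by their limits, which gives a symmetric kernel independent of $k$. With (S4), this shows that $\delta_\ell\to0$ for $\xi$. Apply Proposition 4(iii) and Corollary 3(ii). □

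LEMMA 9. *Let $\eta\in\mathcal H_\ell$, $B=\sup_k\|\eta_k\|$ and $h_i=h(\tilde{\mathbf Z}_i)$. There is an absolute constant $C$ such that*

$$\Big\|U_n(\eta)-2\sum_iW_n(i)h_i\Big\|\le C\ell B\varphi_n,\qquad\|U_n(\eta)\|\le C\ell Bb_n.$$

PROOF. By orthogonality, $\|h\|\le B$ and $\|g\|\le B$. With $r_{i,j}=r_{j,i}=T^i\eta_{i-j}-h_i-h_j$ for $i\ge j$,

$$U_n(\eta)=2\sum_iW_n(i)h_i+\sum_{|i-j|<2\ell}w_{i-j}r_{i,j}+2\sum_{i-j\ge2\ell}w_{i-j}g(\tilde{\mathbf Z}_i,\tilde{\mathbf Z}_j).\tag{16}$$

If each of the centered variables $\zeta_e$ is correlated with at most $D$ of them, then $\|\sum c_e\zeta_e\|^2\le D\sum c_e^2\|\zeta_e\|^2$. By independence, we can take $D=C\ell$ in the first sum and $D=C\ell^2$ in the second.

In the third sum, $g$ has mean zero in each argument. So the terms $(i,j)$ and $(i',j')$ are uncorrelated unless both $i'$ and $j'$ lie within $2\ell$ of $\{i,j\}$. Again we can take $D=C\ell^2$. □

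LEMMA 10. *Let $a$ range over a fixed finite set. Let $\phi_{a,i}$ be centered, uniformly bounded functions of $(\varepsilon_t)_{|t-i|<L}$, and let*

$$Q=\sum_{a,i}u_a(i)\phi_{a,i}+\sum_{a,i,j}M_a(i,j)\phi_{a,i}\phi_{a,j},\qquad1\le i,j\le n.$$

*Suppose that the Euclidean norms of the $u_a$ and the Frobenius norms of the $M_a$ are at most $\alpha$. Suppose also that $|u_a|_\infty\le\beta$ and $\|M_a\|_{\rm op}\le\beta$. Then $\operatorname{Var}Q\le C\alpha^2$ and $|\kappa_r(Q)|\le C_r\alpha^{r-1}\beta$ for $r\ge3$. The constants do not depend on $n$ or on the coefficients.*

PROOF. We may assume $\beta\le\alpha$. Let $r\ge2$ and expand $\kappa_r(Q)$ into joint cumulants of $r$ monomials. By the formula of Leonov and Shiryaev (1959), each of these is a sum of products $\prod_{S\in\pi}\kappa(\phi:\phi\in S)$. Here $\pi$ runs over the partitions of the occurrences of the $\phi$'s that connect all $r$ monomials.

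Singleton blocks contribute zero. The cumulant of a block $S$ is bounded, and it vanishes unless all time indices in $S$ are within $2L|S|$ of the first one, $x_S$. Fix the types of the monomials, the partition and the offsets from the $x_S$. There are boundedly many choices. What remains is a sum

$$\sum_{(x_S)}\prod_S\psi_S(x_S)\prod_{m=1}^rf_m,\qquad|\psi_S|\le C.\tag{17}$$

Each $f_m$ is a shifted vector $u_a$, a shifted diagonal of some $M_a$, or a shifted matrix $M_a$, extended by zero. It depends on one or two of the variables $x_S$ and has Euclidean norm at most $\alpha$. Since $\pi$ is connected and has no singletons, each variable occurs in at least two factors.

For a variable $x$ occurring in at least two factors, Cauchy's inequality gives

$$\sum_x\prod_{m:\,f_m\text{ involves }x}|f_m|\le\prod_{m:\,f_m\text{ involves }x}\Big(\sum_xf_m^2\Big)^{1/2}.$$

Summing out the variables one at a time bounds (17) by $C\alpha^r$. This proves the variance bound.

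Now let $r\ge3$. If some variable $x$ occurs in three or more factors, sum out all the others first. One factor involving $x$ can then be bounded by its supremum over $x$. This supremum is at most $\beta$, since entries, row norms and column norms are bounded by the operator norm. At least two factors involving $x$ remain, and we obtain $C\alpha^{r-1}\beta$.

Otherwise every variable occurs in exactly two factors, and by connectedness the factors form a cycle or a path. Regard the $\psi_S$ as bounded diagonal matrices. Then (17) is either the trace of a product containing $r$ of the matrices $f_m$, or a product containing $r-2$ of them between two vectors. Either way it is at most $C\alpha^2\beta^{r-2}$ in modulus. □

LEMMA 11. *Let $p_u\ge0$ vanish for $u<0$. Put $B_m=\sum_{u\ge m}p_u^2$ and $\gamma(d)=\sum_up_up_{u+d}$. For $\varrho\ge2$,*

$$\sum_{d\in\mathbb Z}\gamma(d)^\varrho\le C_\varrho\sum_{m\ge0}B_m^\varrho.$$

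PROOF. The function $\gamma$ is even and $\gamma(0)=B_0$. For $2^j\le d<2^{j+1}$,

$$\gamma(d)\le B_{2^j}+\sum_{u<2^j}p_up_{u+d}.$$

Let $1/s=1/2+1/\varrho$. By Young's inequality, the $\ell^\varrho$ norm of the last sum over this range of $d$ is at most $B_{2^j}^{1/2}(\sum_{u<2^j}p_u^s)^{1/s}$. By Hölder's inequality on dyadic blocks,

$$\Big(\sum_{u<2^j}p_u^s\Big)^{1/s}\le B_0^{1/2}+\sum_{0\le i<j}2^{i/\varrho}B_{2^i}^{1/2}.$$

Put $y_{-1}=B_0^{1/2}$ and $y_j=2^{j/(2\varrho)}B_{2^j}^{1/2}$ for $j\ge0$. The $\ell^\varrho$ norm of $\gamma$ on $[2^j,2^{j+1})$ is then at most

$$Cy_j\sum_{-1\le i\le j}2^{-(j-i)/(2\varrho)}y_i.$$

Raise this to the power $\varrho$ and sum over $j$. By the inequalities of Cauchy and Young, the result is at most $C\sum_jy_j^{2\varrho}$. Since $B_m$ is nonincreasing, $\sum_jy_j^{2\varrho}\le2\sum_mB_m^\varrho$. □
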